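\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ccl}{\operatorname{cl}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Universal classes from multicoproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lieberman, Rosick\'y and Vasey proved that, up to equivalence, the $\mu$-universal classes are the locally $\mu$-multipresentable categories in which every morphism is a monomorphism. We give a short proof from the definitions, in which the function symbols of the universal class are read off from multicoproducts. The same method yields the companion result on abstract elementary classes admitting intersections and locally polypresentable categories.
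\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Universal classes go back to Tarski \cite{tarski}. They are among the best behaved of Shelah's abstract elementary classes (AECs) \cite{sh88}: Shelah developed a classification theory for them \cite{sh300}, and Vasey established eventual categoricity in this setting \cite{vasey1,vasey2}. The work of Lieberman \cite{lieberman} and of Beke and Rosick\'y \cite{br} placed AECs among the accessible categories \cite{mp,ar}. In the other direction, Boney, Grossberg, Lieberman, Rosick\'y and Vasey \cite{bglrv} showed that every $\mu$-accessible category of monomorphisms is equivalent to a $\mu$-AEC, the infinitary version of an AEC.

Lieberman, Rosick\'y and Vasey \cite[5.9]{lrv} then identified the categories that come from $\mu$-universal classes. They are the locally $\mu$-multipresentable categories of Diers \cite{diers} in which all morphisms are monomorphisms. The only earlier proof known to us is theirs; later uses of the theorem, as in \cite[Appendix A]{sizes} and \cite[\S6]{forking}, refer back to it. To obtain a universal class, that proof represents the category as a cone-orthogonality class of presheaves \cite[4.30]{ar} and axiomatizes this class by a disjunctive theory in the sense of Johnstone \cite{johnstone}. It then Skolemizes the theory, and changes the vocabulary once more to pass from homomorphisms to embeddings. For the converse, it constructs connected limits and appeals to Diers's theorem that an accessible category with connected limits has multicolimits.

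In this paper we prove the full theorem (Theorem \ref{main}), for every regular $\mu$, with none of these steps and without quoting any result on accessible categories. Call a morphism from a fixed set of $\mu$-presentable generators into $M$ a \emph{point} of $M$. Points are preordered by factorization, and every $\mu$-directed, downward closed set of points comes from a subobject of $M$. It is therefore enough to find operations on points, preserved by morphisms, that produce predecessors and upper bounds. Multicoproducts supply both: a tuple of points factors uniquely through some $h : C \to M$, and the operations return the points $hu$, for $u$ a point of $C$. The converse is also direct, since the multicolimit of a diagram of structures consists of the cocones that generate their vertex. In the last section we apply the same tools to the companion theorem \cite[5.7]{lrv}, which matches the AECs admitting intersections of Baldwin and Shelah \cite{bs} with the locally polypresentable categories of Lamarche \cite{lamarche}.

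Several ingredients are borrowed. The points of an object form its image under the canonical embedding into presheaves, which is also the starting point of \cite[5.8]{lrv}, and Lemma \ref{points} is standard. Lemmas \ref{tarski} and \ref{acc} are \cite[2.2, 2.7, 3.3]{lrv}; we include their short proofs. The closest relatives of our operations are the function symbols, indexed by Galois types, with which \cite[2.8]{lrv} expands a pseudo-universal class, and our default value $0$ is the device of \cite[2.9]{lrv}. Taking natural transformations as operations is an idea of Lawvere \cite{lawvere}, and locally multipresentable categories were described by partial algebras in \cite{ar96,ahr}. Our contribution is to define the operations in the abstract category itself, so that closure under substructures can be checked in a few lines.

Throughout, $\mu$ is an infinite regular cardinal, and a sequence is \emph{short} if its length is less than $\mu$. The empty sequence is short. A vocabulary is a set of function and relation symbols of arities less than $\mu$. Structures may be empty, $UM$ is the universe of $M$, and $M \subseteq N$ is the substructure relation. Categories are locally small and diagrams are small.

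\section{Universal classes and closure operators}

\begin{defin}
A class of structures in a common vocabulary is \emph{$\mu$-universal} if it is closed under isomorphisms, substructures, and unions of $\mu$-directed systems of substructures. A \emph{universal $\Ll_{\infty,\mu}$-theory} is a set $T$ of sentences $\forall \bx\, \varphi$ with $\bx$ short and $\varphi$ quantifier-free. Its models, with embeddings as morphisms, form the category $\Emb(T)$.
\end{defin}

\begin{defin}[{\cite[2.2]{bglrv}}]
Let $K$ be a class of $\tau$-structures and $\lea$ a partial order on $K$ contained in $\subseteq$, both invariant under isomorphism. The pair $\K = (K, \lea)$ is a \emph{$\mu$-AEC} if the following hold.
\begin{enumerate}
\item (Coherence) If $M_0, M_1 \lea N$ and $M_0 \subseteq M_1$, then $M_0 \lea M_1$.
\item (Chain axioms) The union of a $\mu$-directed $\lea$-system lies in $K$ and is its least upper bound for $\lea$.
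\item (LST) For some $\lambda = \lambda^{<\mu} \ge |\tau| + \mu$, every subset $S$ of every $N \in K$ is contained in some $M \lea N$ of size at most $|S|^{<\mu} + \lambda$.
\end{enumerate}
The morphisms of $\K$ are the embeddings $f : M \to N$ with $f[M] \lea N$.
\end{defin}

\begin{defin}
A $\mu$-AEC $\K$ \emph{admits intersections} if for all $N \in K$ and $S \subseteq UN$ there is a smallest $M \lea N$ containing $S$. We denote it by $\ccl^N(S)$. If, in addition, any two morphisms $N \to N'$ that agree on $S$ agree on $\ccl^N(S)$, then $\K$ is \emph{pseudo-universal}. A \emph{universal $\mu$-AEC} is a $\mu$-universal class ordered by $\subseteq$.
\end{defin}

We will use the usual L\"owenheim--Skolem count: if $\lambda = \lambda^{<\mu} \ge \mu$, then closing a set $S$ under at most $\lambda$ operations of arity less than $\mu$ takes $\mu$ steps and gives at most $|S|^{<\mu} + \lambda$ elements. The first assertion of the next lemma is essentially Tarski's \cite{tarski}.

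\begin{lem}\label{tarski}
A class $K$ of $\tau$-structures is $\mu$-universal if and only if it is the class of models of a universal $\Ll_{\infty,\mu}$-theory. In that case $(K, \subseteq)$ is a pseudo-universal $\mu$-AEC.
\end{lem}
\begin{proof}
Universal sentences pass to isomorphic copies and to substructures. They pass to $\mu$-directed unions because a short tuple lies in one member of the system. Conversely, let $K$ be $\mu$-universal. There is only a set of atomic diagrams $p(\bx)$ of short tuples. Let $T$ contain $\forall \bx\, \neg \bigwedge p(\bx)$ for each $p$ that is realized in no member of $K$. Then every member of $K$ satisfies $T$. If $M \models T$, each substructure of $M$ generated by a short tuple embeds in a member of $K$, and so lies in $K$. As $M$ is the $\mu$-directed union of these substructures, $M \in K$.

Coherence and the chain axioms are immediate for $(K, \subseteq)$. The substructure generated by $S$ serves as $\ccl^N(S)$, and embeddings that agree on $S$ agree on it. Its size is bounded as LST requires, with $\lambda = (|\tau| + \mu)^{<\mu}$.
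\end{proof}

In a $\mu$-AEC admitting intersections, every morphism $f : M \to N$ satisfies
\begin{equation}\label{cl}
f[\ccl^M(S)] = \ccl^N(f[S]).
\end{equation}
To see this, we may assume that $f$ is an inclusion. Since $\ccl^M(S) \lea N$, we have $\ccl^N(S) \subseteq \ccl^M(S)$. Coherence then gives $\ccl^N(S) \lea M$, and the reverse inclusion follows.

\section{Accessible categories and their points}

\begin{defin}
An object $A$ of a category $\ck$ is \emph{$\mu$-presentable} if $\ck(A,-)$ preserves $\mu$-directed colimits. The category is \emph{$\mu$-accessible} if it has $\mu$-directed colimits and there is a set $\ca$ of $\mu$-presentable objects such that each object is a $\mu$-directed colimit of members of $\ca$.
\end{defin}

\begin{lem}\label{acc}
Every $\mu$-AEC admitting intersections is $\mu$-accessible.
\end{lem}
\begin{proof}
After renaming elements, a $\mu$-directed diagram is a system of inclusions, and its union is a colimit by the chain axioms. Each $M$ is the $\mu$-directed union of the structures $\ccl^M(S)$ with $|S| < \mu$. By LST these structures fall into a set of isomorphism types. They are $\mu$-presentable: a morphism from $\ccl^M(S)$ to a $\mu$-directed union sends $S$ into one member, so by \eqref{cl} it factors, uniquely, through that member.
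\end{proof}

Now let $\ck$ be a $\mu$-accessible category whose morphisms are monomorphisms, and fix $\ca$ as in the definition. A \emph{point} of an object $M$ is a morphism $x : A \to M$ with $A \in \ca$. Let $PM$ be the set of points of $M$, and preorder it by putting $x \le y$ when $x = yu$ for some $u$. Such a $u$ is unique, as $y$ is a monomorphism. A morphism $f : M \to N$ induces an injection $x \mapsto fx$ from $PM$ to $PN$, whose image we denote by $f[PM]$. Since the members of $\ca$ are $\mu$-presentable,
\begin{equation}\label{union}
PM = \bigcup_i k_i[PM_i] \quad \text{for every $\mu$-directed colimit } (k_i : M_i \to M).
\end{equation}

\begin{lem}\label{points}
Let $M$ and $N$ be objects of $\ck$.
\begin{enumerate}
\item\label{p-dir} $PM$ is $\mu$-directed.
\item\label{p-full} Suppose that $\varphi : PM \to PN$ preserves domains, and that $\varphi(xu) = \varphi(x)u$ whenever $x : A \to M$ and $u \in PA$, with $A \in \ca$. Then $\varphi$ is induced by a unique morphism $M \to N$.
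\item\label{p-ideal} If $X \subseteq PM$ is downward closed and $\mu$-directed, then $X = f[PL]$ for some morphism $f : L \to M$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $M$ as a $\mu$-directed colimit $(a_i : A_i \to M)$ of members of $\ca$. By \eqref{union}, every point of $M$ has the form $a_i u$, which gives (\ref{p-dir}). In (\ref{p-full}), the points $\varphi(a_i)$ form a cocone, so there is a unique $f$ with $f a_i = \varphi(a_i)$ for all $i$. It satisfies $f a_i u = \varphi(a_i)u = \varphi(a_i u)$.

For (\ref{p-ideal}), the domains of the points $x \in X$, together with the unique morphisms witnessing $x \le y$, form a $\mu$-directed diagram. Let $(k_x)_{x \in X}$ be its colimit cocone, with vertex $L$, and define $f : L \to M$ by $f k_x = x$. Then $X \subseteq f[PL]$. By \eqref{union}, every point of $L$ has the form $k_x u$, and $f k_x u = xu \in X$.
\end{proof}

\section{Locally multipresentable categories}

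For a cocone $c = (c_i : D_i \to C)$ and a morphism $h : C \to M$, we write $hc$ for the cocone $(hc_i)$.

\begin{defin}[\cite{diers}]
A \emph{multicolimit} of a diagram $D$ is a set $\ci$, possibly empty, of cocones over $D$ such that every cocone over $D$ equals $hc$ for exactly one pair $(c,h)$ with $c \in \ci$. When $D$ is discrete, we speak of a \emph{multicoproduct}. A $\mu$-accessible category in which every diagram has a multicolimit is \emph{locally $\mu$-multipresentable}.
\end{defin}

\begin{lem}\label{multi}
Every pseudo-universal $\mu$-AEC is locally $\mu$-multipresentable.
\end{lem}
\begin{proof}
Accessibility is Lemma \ref{acc}. Fix a diagram $D$. Given a cocone $d = (d_i : D_i \to N)$, let $\langle d \rangle$ be the cocone obtained by shrinking its vertex to $\ccl^N(\bigcup_i d_i[UD_i])$. Say that $d$ is \emph{generating} if $\langle d \rangle = d$. By \eqref{cl}, $\langle d \rangle$ is always generating, and every morphism of cocones from a generating cocone to $d$ is an isomorphism onto $\langle d \rangle$.

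By LST, there is a set $\ci$ containing exactly one generating cocone of each isomorphism type. For any $d$, exactly one $c \in \ci$ has a morphism to $d$, namely the one isomorphic to $\langle d \rangle$. Finally, if $hc = h'c$, then $h$ and $h'$ agree on $\bigcup_i c_i[UD_i]$, so $h = h'$ by pseudo-universality.
\end{proof}

We turn to the main construction. Let $\ck$ be locally $\mu$-multipresentable, with all morphisms monomorphisms. Choose a multicoproduct for each short sequence of members of $\ca$, taking $\{\id_A\}$ for the one-term sequence $A$. A short tuple $\bx$ of points of $M$ is a cocone over the sequence of its domains. Thus $\bx = hc$ for a unique member $c$ of the chosen multicoproduct and a unique $h$.

\begin{defin}\label{algebra}
The vocabulary $\tau$ consists of a constant $0$ and, for each member $c = (c_i : A_i \to C)_{i < \alpha}$ of a chosen multicoproduct and each $u \in PC$, an $\alpha$-ary function symbol $F_{c,u}$. For an object $M$, the $\tau$-structure $\wh{M}$ has universe $PM \sqcup \{0\}$ and operations
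\[
F_{c,u}(\bx) =
\begin{cases}
hu & \text{if } \bx = hc \text{ for some } h : C \to M,\\
0 & \text{otherwise.}
\end{cases}
\]
For $f : M \to N$, define $\wh{f} : \wh{M} \to \wh{N}$ by $\wh{f}(x) = fx$ on points and $\wh{f}(0) = 0$.
\end{defin}

In particular, for $A \in \ca$ and $u \in PA$,
\begin{equation}\label{unary}
F_{\id_A,u}(x) = xu \ \text{ if $x$ is a point with domain $A$}, \qquad F_{\id_A,u}(x) = 0 \ \text{ otherwise}.
\end{equation}

\begin{example}
For the category of fields, with $\mu = \aleph_0$, a point of $M$ is an embedding of a finitely generated field into $M$. The member $c$ through which two points factor records how their images sit together, and $h$ is an isomorphism from $C$ onto the compositum of the images. The operations return the points that lie in this compositum.
\end{example}

\begin{lem}\label{key}
The class $K$ of all $\tau$-structures isomorphic to some $\wh{M}$ is $\mu$-universal, and $M \mapsto \wh{M}$ is an equivalence from $\ck$ to $(K, \subseteq)$.
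\end{lem}
\begin{proof}
\emph{Step 1: each $\wh{f}$ is an embedding.} It is injective. If $\bx = hc$ is a short tuple of points, then $f\bx = (fh)c$, so
\[
F_{c,u}(f\bx) = fhu = f F_{c,u}(\bx).
\]
For $c' \ne c$, neither $\bx$ nor $f\bx$ factors through $c'$, so $F_{c',u'}$ is $0$ at both. If a tuple contains $0$, so does its image, and every operation is $0$ at both.

\emph{Step 2: each embedding $\varphi : \wh{M} \to \wh{N}$ is $\wh{f}$ for a unique $f$.} Being injective and fixing $0$, the map $\varphi$ sends points to points. By \eqref{unary} with $u = \id_A$ it preserves domains, and by \eqref{unary} with $u$ arbitrary it satisfies $\varphi(xu) = \varphi(x)u$. Apply Lemma \ref{points}(\ref{p-full}).

\emph{Step 3: $K$ is closed under substructures.} Let $X \sqcup \{0\}$ be the universe of a substructure of $\wh{M}$. By \eqref{unary}, $X$ is downward closed. Let $\bx = hc$ be a short tuple from $X$, and let $C$ be the vertex of $c$. By Lemma \ref{points}(\ref{p-dir}), the points $c_i$ have an upper bound $u \in PC$. Then $hu = F_{c,u}(\bx)$ belongs to $X$ and bounds every $x_i = hc_i$. So $X$ is $\mu$-directed. By Lemma \ref{points}(\ref{p-ideal}), the substructure is the image of some embedding $\wh{f} : \wh{L} \to \wh{M}$.

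\emph{Step 4: $K$ is closed under $\mu$-directed unions.} By Step 2, a $\mu$-directed system in $K$ is isomorphic to the image of a diagram $(M_i)$ in $\ck$. Let $(k_i : M_i \to M)$ be the colimit of this diagram. The compatible embeddings $\wh{k}_i$ combine to an embedding of the union of the system into $\wh{M}$, which is onto by \eqref{union}.

Steps 3 and 4 show that $K$ is $\mu$-universal. By Steps 1 and 2, $M \mapsto \wh{M}$ is a full and faithful functor, and it is essentially surjective by the definition of $K$.
\end{proof}

This is all that is needed for the theorem of Lieberman, Rosick\'y and Vasey.

\begin{thm}[{\cite[5.9]{lrv}}]\label{main}
For every regular cardinal $\mu$, the following conditions on a category $\ck$ are equivalent:
\begin{enumerate}
\item\label{m1} $\ck$ is locally $\mu$-multipresentable, and every morphism of $\ck$ is a monomorphism.
\item\label{m2} There is a universal $\Ll_{\infty,\mu}$-theory $T$ with $\ck \simeq \Emb(T)$.
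\item\label{m3} There is a universal $\mu$-AEC $\K$ with $\ck \simeq \K$.
\item\label{m4} There is a pseudo-universal $\mu$-AEC $\K$ with $\ck \simeq \K$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{key} gives (\ref{m1})$\Rightarrow$(\ref{m3}), and Lemma \ref{tarski} gives (\ref{m2})$\Leftrightarrow$(\ref{m3})$\Rightarrow$(\ref{m4}). Lemma \ref{multi} gives (\ref{m4})$\Rightarrow$(\ref{m1}), because embeddings are monomorphisms and (\ref{m1}) is invariant under equivalence.
\end{proof}

\begin{remark}
The proof of Lemma \ref{key} uses only the multicoproducts of short sequences from $\ca$. In a $\mu$-accessible category of monomorphisms, these therefore imply the existence of all multicolimits. The proof also shows that in (\ref{m2}) and (\ref{m3}) no relation symbols are needed.
\end{remark}

\section{More on classes with intersections}

Nothing in this section is needed for Theorem \ref{main}.

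\begin{defin}[\cite{lamarche}]
A \emph{polycolimit} of a diagram $D$ is a set $\ci$ of cocones over $D$ with two properties. Every cocone over $D$ factors through exactly one $c \in \ci$; and whenever $c \in \ci$ and $hc = h'c$, there is a unique automorphism $\theta$ of $c$ with $h' = h\theta$. A $\mu$-accessible category in which every diagram has a polycolimit is \emph{locally $\mu$-polypresentable}.
\end{defin}

\begin{thm}[{\cite[5.7]{lrv}}]\label{poly}
A category $\ck$ is equivalent to a $\mu$-AEC admitting intersections if and only if it is locally $\mu$-polypresentable and every morphism of $\ck$ is a monomorphism.
\end{thm}
\begin{proof}
In a $\mu$-AEC admitting intersections, the proof of Lemma \ref{multi} is valid except for its last sentence. If $hc = h'c = d$ with $c \in \ci$, then $h$ and $h'$ are both isomorphisms onto $\langle d \rangle$, and $\theta = h^{-1}h'$ is the required automorphism. So $\ci$ is a polycolimit.

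For the converse, define $\wh{M}$ in the vocabulary $\tau_0$ consisting of $0$ and the unary operations \eqref{unary}, which require no multicoproducts. Let $K$ be the class of structures isomorphic to some $\wh{M}$. Each $\wh{f}$ is clearly an embedding, and Steps 2 and 4 of Lemma \ref{key} apply unchanged. Hence $(K, \subseteq)$ is equivalent to $\ck$ and satisfies coherence and the chain axioms. By Step 2, the substructures of $\wh{M}$ that lie in $K$ are exactly those with universe $f[PL] \sqcup \{0\}$ for some $f : L \to M$.

Let $S \subseteq PM$. Close $S$ under predecessors, which are given by the operations of $\tau_0$, and under a fixed choice of upper bounds for short tuples. The result has size at most $|S|^{<\mu} + (|\tau_0| + \mu)^{<\mu}$, and it has the form $f[PL]$ by Lemma \ref{points}(\ref{p-ideal}). This proves LST.

Now enumerate $S$ as a tuple $\bx$, of any length, and write $\bx = hc$, where $c$ belongs to a polycolimit of the discrete diagram of domains and has vertex $C$. Then $S \subseteq h[PC]$. Suppose that also $S \subseteq f[PL]$, say $\bx = f\by$, and write $\by = gc'$ with $c'$ in the same polycolimit. From $hc = fgc'$ we get $c' = c$ and $h = fg\theta$ for some $\theta$. Thus $h[PC] \subseteq f[PL]$. So $h[PC] \sqcup \{0\}$ is the smallest substructure of $\wh{M}$ that lies in $K$ and contains $S$.
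\end{proof}

\begin{remark}
The proof in \cite{lrv} passes from wide pullbacks to intersections. That step depends on which $\mu$-AEC is chosen to represent $\ck$. For instance, the sets of cardinality different from $1$ form an AEC under inclusion, and it does not admit intersections. Yet it has wide pullbacks: take the intersection, or the empty set when the intersection is a singleton. The argument above shows that the representation by points is a suitable choice.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahr} J.~Ad\'amek, M.~H\'ebert, and J.~Rosick\'y, \emph{On essentially algebraic theories and their generalizations}, Algebra Universalis \textbf{41} (1999), 213--227.

\bibitem{ar} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{ar96} J.~Ad\'amek and J.~Rosick\'y, \emph{An algebraic description of locally multipresentable categories}, Theory Appl. Categ. \textbf{2} (1996), no.~4, 40--53.

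\bibitem{bs} J.~T. Baldwin and S.~Shelah, \emph{Examples of non-locality}, J. Symbolic Logic \textbf{73} (2008), 765--782.

\bibitem{br} T.~Beke and J.~Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic \textbf{163} (2012), 2008--2017.

\bibitem{bglrv} W.~Boney, R.~Grossberg, M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{$\mu$-abstract elementary classes and other generalizations}, J. Pure Appl. Algebra \textbf{220} (2016), 3048--3066.

\bibitem{diers} Y.~Diers, \emph{Cat\'egories localement multipr\'esentables}, Arch. Math. \textbf{34} (1980), 344--356.

\bibitem{johnstone} P.~T. Johnstone, \emph{A syntactic approach to Diers' localizable categories}, Applications of sheaves, Lecture Notes in Math. 753, Springer, 1979, 466--478.

\bibitem{lamarche} F.~Lamarche, \emph{Modelling polymorphism with categories}, Ph.D. thesis, McGill University, 1988.

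\bibitem{lawvere} F.~W. Lawvere, \emph{Functorial semantics of algebraic theories}, Proc. Nat. Acad. Sci. U.S.A. \textbf{50} (1963), 869--872.

\bibitem{lieberman} M.~Lieberman, \emph{Category-theoretic aspects of abstract elementary classes}, Ann. Pure Appl. Logic \textbf{162} (2011), 903--915.

\bibitem{lrv} M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{Universal abstract elementary classes and locally multipresentable categories}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1283--1298; arXiv:1707.09005.

\bibitem{sizes} M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{Internal sizes in $\mu$-abstract elementary classes}, arXiv:1708.06782.

\bibitem{forking} M.~Lieberman, J.~Rosick\'y, and S.~Vasey, \emph{Forking independence from the categorical point of view}, arXiv:1801.09001.

\bibitem{mp} M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

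\bibitem{sh88} S.~Shelah, \emph{Classification of non elementary classes II. Abstract elementary classes}, Classification theory, Lecture Notes in Math. 1292, Springer, 1987, 419--497.

\bibitem{sh300} S.~Shelah, \emph{Universal classes}, Classification theory, Lecture Notes in Math. 1292, Springer, 1987, 264--418.

\bibitem{tarski} A.~Tarski, \emph{Contributions to the theory of models I}, Indag. Math. \textbf{16} (1954), 572--581.

\bibitem{vasey1} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1609--1642.

\bibitem{vasey2} S.~Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part II}, Selecta Math. (N.S.) \textbf{23} (2017), 1469--1506.

\end{thebibliography}

\end{document}
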